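\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Bl}{\mathcal{P}}
\newcommand{\OO}{\mathscr{O}}
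\newcommand{\liq}{\mathrm{liq}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Liquidified \texorpdfstring{\(K\)}{K}-theory via measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Scholze asked for the \(p\)-liquidification
  of the condensed spectrum \(K(\CC)\).
  We express its homotopy groups through measures on general linear groups
  and compute them up to degree three,
  where we find the liquidified pre-Bloch group.
  The answer is not the real Deligne cohomology of a point:
  It depends on~\(p\),
  and it is infinite-dimensional in every odd degree \(\geq3\).
\end{abstract}

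\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

Regard \(\CC\) as a topological ring.
Its connective algebraic \(K\)-theory is then a condensed spectrum \(K(\CC)\),
which sends an extremally disconnected set~\(S\)
to \(K(\mathscr{C}(S;\CC))\).\footnote{Allowing negative \(K\)-groups
  would change nothing, since they vanish for these rings by~\cite{CT}.}
Clausen--Scholze found that its solidification is \(\mathrm{ku}\);
see~\cite[Lecture~X]{Analytic}.
Aoki~\cite{Aoki} recovered the operator \(K\)-theory
of every Banach algebra in the same manner.
However, solidification annihilates real vector spaces,
so it cannot see the Borel regulators \(K_{2n-1}(\CC)\to\RR\).
The completion that keeps real vector spaces
is the \(p\)-liquidification \((-)^{\liq}\), where \(0<p\leq1\).
This leads to~\cite[Question~10.5]{Analytic}:

\begin{question}[Scholze]\label{question}
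  What is the \(p\)-liquidification of \(K(\CC)\)?
\end{question}

The evident candidate is the real Deligne cohomology of a point,
\begin{equation}\label{e:guess}
  \RR\oplus\Sigma\RR\oplus\Sigma^{3}\RR\oplus\Sigma^{5}\RR\oplus\dotsb,
\end{equation}
with one summand for the rank and one for each regulator.
It does have the correct \(\RR\)-linear dual; see Remark~\ref{dual}.
We address Question~\ref{question} with three theorems,
which show in particular that this candidate is wrong for every~\(p\).

The first is a formula for all the homotopy groups.
For a Hausdorff space~\(X\), put \(\M(X)=\ZZ[X]^{\liq}\).
This is a condensed vector space
whose points are the series \(\sum_{i}a_{i}[x_{i}]\)
such that the~\(x_{i}\) lie in a compact subset of~\(X\)
and \(\sum_{i}\lvert a_{i}\rvert^{q}<\infty\) for some \(q<p\).
For a topological group~\(G\),
we thus have a bar complex of measures \(\M(G^{\bullet})\).
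Let \(\delta\colon\GL_{r}\to\GL_{2r}\) be the map \(g\mapsto g\otimes1_{2}\).

\begin{Theorem}\label{formula}
  Let \(A\) be a Banach ring.
  Then \(K(A)^{\liq}\) is connective with \(\pi_{0}\simeq K_{0}(A)\otimes\RR\).
  For \(m\geq1\), there is a canonical isomorphism of condensed vector spaces
  \begin{equation*}
    \pi_{m}K(A)^{\liq}
    \simeq
    \ker\Bigl(\delta_{*}-2\ \text{ on }\
    \varinjlim_{r}H_{m}\bigl(\M(\GL_{r}(A)^{\bullet})\bigr)\Bigr).
  \end{equation*}
  It identifies the tautological map from \(K_{m}(A)\) with the Hurewicz map.
\end{Theorem}

In low degrees, we obtain generators and relations.
Put \(U_{4}=\CC\setminus\{0,1\}\)
and \(U_{5}=\{(x,y)\in U_{4}^{2}\mid x\neq y\}\).
Let \(\Bl_{p}\) be the cokernel of the map \(\M(U_{5})\to\M(U_{4})\)
given by the five-term relation
\begin{equation}\label{e:five}
  [(x,y)]\mapsto
  [x]-[y]+\Bigl[\frac{y}{x}\Bigr]
  -\Bigl[\frac{1-y}{1-x}\Bigr]
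  +\Bigl[\frac{1-y^{-1}}{1-x^{-1}}\Bigr].
\end{equation}

\begin{Theorem}\label{low}
  The homotopy groups of \(K(\CC)^{\liq}\) in degrees \(0\), \(1\), \(2\), and~\(3\)
  are \(\RR\), \(\RR\), \(0\), and~\(\Bl_{p}\), respectively.
  The real vector space \(\Bl_{p}(*)\) has dimension~\(2^{\aleph_{0}}\).
  For \(p<p'\leq1\),
  the canonical map \(\Bl_{p}(*)\to\Bl_{p'}(*)\) is not surjective;
  hence the liquidification of \(K(\CC)\) depends on~\(p\).
\end{Theorem}

The discrepancy with \eqref{e:guess} persists in all higher odd degrees:

\begin{Theorem}\label{high}
  Let \(F\) be a Banach ring that is a field of characteristic zero,
  and let \(k\) be the algebraic closure of~\(\QQ\) in~\(F\).
  Then the map
  \begin{equation*}
    K_{m}(k)\otimes\RR\to\pi_{m}K(F)^{\liq}(*)
  \end{equation*}
  is injective for \(m\geq2\).
  In particular,
  \(\pi_{m}K(\CC)^{\liq}(*)\) is infinite-dimensional for every odd \(m\geq3\).
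\end{Theorem}

We follow the strategy of~\cite{Aoki}.
A completion preserves colimits,
so one builds \(K(A)\) out of the free objects on the spaces \(\GL_{r}(A)^{n}\)
and completes those instead.
Comparisons made before completion are checked on stalks at ultrafilters.
What changes is the completion of a free object.
In~\cite{Aoki},
solidification retains only the homotopy type of \(\GL_{r}(A)^{n}\).
The underlying group of the liquidification
retains only its points and its compact subsets,
because the measures involved are atomic.
Therefore, every bounded cocycle can be integrated, continuous or not.
We detect the unexpected classes
by composing bounded regulators with discontinuous automorphisms of~\(\CC\).

\begin{remark}\label{credit}
  The atomicity of these measures is due to Clausen--Scholze;
  see~\cite[Lecture~X]{Analytic}.
  The first part of Theorem~\ref{low} is a liquid form of the Bloch--Wigner theorem,
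  and its proof adapts the configuration argument of~\cite{DS}.
  Twisting regulators by field automorphisms is classical
  (cf.~\cite{Bloch,DS}),
  and pairing bounded cocycles with summable chains goes back to Gromov~\cite{Gromov}.
  We know of no earlier computation of \(\pi_{m}K(\CC)^{\liq}\) for \(m\geq3\).
\end{remark}

\begin{remark}\label{scope}
  For \(m\geq4\),
  our description of \(\pi_{m}K(\CC)^{\liq}\) is the one in Theorem~\ref{formula}.
  We do not obtain a presentation as small as \eqref{e:five},
  and we do not decide whether the even groups vanish;
  see Section~\ref{s:q}.
\end{remark}

\begin{remark}\label{integral}
  Passing to an integral variant of liquidification does not rescue the candidate.
  Let \(L\) be any localization of condensed spectra
  for which all \(p\)-liquid spectra are local.
  Then \((LK(\CC))^{\liq}\simeq K(\CC)^{\liq}\).
  The groups \(\ZZ\) and \(\CC/(2\pi i)^{n}\ZZ\) liquidify to~\(\RR\),
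  so by Theorem~\ref{low},
  \(LK(\CC)\) is not the integral Deligne cohomology of a point.
\end{remark}

\subsection*{Organization}

Section~\ref{s:back} contains what we need about liquid modules and stalks.
We prove Theorem~\ref{formula} in Section~\ref{s:formula}.
Two comparisons come next:
one with the pre-Bloch group in Section~\ref{s:bloch},
giving Theorem~\ref{low},
and one with the \(K\)-theory of number fields in Section~\ref{s:borel},
giving Theorem~\ref{high}.
Section~\ref{s:q} records what remains open.

\section{Background on liquid modules}\label{s:back}

We recall liquidification in Section~\ref{ss:liq},
describe its free objects in Section~\ref{ss:meas},
and fix notation for stalks in Section~\ref{ss:stalk}.
Throughout, we fix \(0<p\leq1\)
and work with \(\kappa\)-condensed objects
for a strong limit cardinal~\(\kappa\)
larger than all the rings and spaces that occur.

\subsection{Recollection: liquidification}\label{ss:liq}

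For a profinite set \(S=\varprojlim_{i}S_{i}\) and \(0<q<1\),
consider the compacta
\begin{equation*}
  \M_{q}(S)_{\leq c}
  =\varprojlim_{i}
  \Bigl\{a\in\RR^{S_{i}}\Bigm|\sum_{t\in S_{i}}\lvert a_{t}\rvert^{q}\leq c\Bigr\},
\end{equation*}
where the transition maps are given by summation along fibers.
Their union over \(c>0\) and \(q<p\) is a condensed vector space \(\M_{<p}(S)\).
We use~\cite[Theorem~6.5]{Analytic} in the following form:

\begin{theorem}[Clausen--Scholze]\label{cs}
  The \(p\)-liquid vector spaces form a full abelian subcategory
  of condensed abelian groups,
  closed under limits, colimits, and extensions.
  Its derived \(\infty\)-category embeds fully faithfully
  into that of condensed abelian groups
  as the complexes with \(p\)-liquid homology.
  The embedding has a symmetric monoidal left adjoint \((-)^{\liq}\),
  and \(\ZZ[S]^{\liq}\simeq\M_{<p}(S)\) for extremally disconnected~\(S\).
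\end{theorem}

In particular,
\((-)^{\liq}\) preserves colimits and connectivity,
and \(\ZZ^{\liq}\simeq\QQ^{\liq}\simeq\RR^{\liq}\simeq\RR\) is the unit.
It therefore inverts rational equivalences.
The liquidification of a condensed spectrum~\(E\) is
\(E^{\liq}=(E\otimes\QQ)^{\liq}\).
For \(p<p'\), every \(p'\)-liquid object is \(p\)-liquid,
which gives a canonical map from the \(p\)-liquidification to the \(p'\)-liquidification.

\subsection{Measures on Hausdorff spaces}\label{ss:meas}

The material here is essentially contained in~\cite[Lecture~X]{Analytic}.
We give proofs because our results hinge on it.

\begin{definition}
  For a set~\(X\),
  let \(\ell^{q}(X)\) be the space of real sums \(\sum_{x}a_{x}[x]\)
  with \(\sum_{x}\lvert a_{x}\rvert^{q}<\infty\).
  For \(q\leq1\), this is covariantly functorial in~\(X\),
  and pushing forward does not increase \(\sum_{x}\lvert a_{x}\rvert^{q}\).
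  For a Hausdorff space~\(X\),
  let \(\ell^{<p}_{c}(X)\) be the union of \(\ell^{q}(Z)\)
  over \(q<p\) and compact subsets \(Z\subset X\).
\end{definition}

\begin{lemma}\label{atom}
  Let \(S\) be a profinite set and \(0<q<1\).
  The points of \(\M_{q}(S)_{\leq c}\) are exactly the sums
  \(\sum_{s}a_{s}[s]\) with \(\sum_{s}\lvert a_{s}\rvert^{q}\leq c\).
\end{lemma}

\begin{proof}
  Each such sum defines a point by pushing forward.
  Conversely, a point \((\mu_{i})_{i}\) satisfies
  \(\lVert\mu_{i}\rVert_{1}\leq c^{1/q}\),
  so it defines a signed Radon measure~\(\mu\) on~\(S\).
  Put \(a_{s}=\mu(\{s\})\).
  This is the limit of the values of~\(\mu_{i}\) at the images of~\(s\).
  Since finitely many points of~\(S\) have distinct images in~\(S_{i}\) for large~\(i\),
  we get \(\sum_{s}\lvert a_{s}\rvert^{q}\leq c\).

  The measure \(\nu=\mu-\sum_{s}a_{s}[s]\) has no atoms,
  and its images~\(\nu_{i}\) satisfy \(\sum_{t}\lvert\nu_{i}(t)\rvert^{q}\leq2c\).
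  Fix \(\epsilon>0\).
  By compactness, for large~\(i\),
  all fibers of \(S\to S_{i}\) have \(\lvert\nu\rvert\)-measure at most~\(\epsilon\).
  Then \(\lVert\nu_{i}\rVert_{1}\leq2c\epsilon^{1-q}\).
  As \(\lVert\nu_{i}\rVert_{1}\) is nondecreasing in~\(i\), we get \(\nu=0\).
\end{proof}

\begin{proposition}\label{free}
  For a Hausdorff space~\(X\),
  the complex \(\M(X)=\ZZ[X]^{\liq}\) is concentrated in degree zero,
  and \(\M(X)(*)\simeq\ell^{<p}_{c}(X)\) naturally in~\(X\).
\end{proposition}

\begin{proof}
  The complex \(\M(X)\) is the colimit of \(\M_{<p}(S)\)
  over the maps \(S\to X\) from extremally disconnected sets.
  Hence Lemma~\ref{atom} gives a natural map \(\M(X)(*)\to\ell^{<p}_{c}(X)\).
  As a condensed set, \(X\) is the filtered union of its compact subsets,
  so we may assume that \(X\) is compact.

  Choose a hypercover \(S_{\bullet}\to X\) by extremally disconnected sets,
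  so that \(\M(X)\) is the complex \(\M_{<p}(S_{\bullet})\).
  On underlying sets, the hypercover is a trivial Kan fibration
  and thus a simplicial homotopy equivalence.
  Applying the functor~\(\ell^{q}\),
  we see that \(\ell^{q}(S_{\bullet})\) resolves \(\ell^{q}(X)\).
  This proves the claim about \(\M(X)(*)\).
  Moreover, the chain homotopy in degree~\(n\)
  is a signed sum of a bounded number of pushforward maps.
  Hence for \(n\geq1\) there is a constant~\(C_{n}\) such that
  each cycle in \(\M_{q}(S_{n})_{\leq c}\)
  is the boundary of a point of \(\M_{q}(S_{n+1})_{\leq C_{n}c}\).

  Now let \(x\colon T\to\M_{<p}(S_{n})\) be a cycle,
  where \(T\) is extremally disconnected and \(n\geq1\).
  It lands in some \(\M_{q}(S_{n})_{\leq c}\).
  The pairs \((t,y)\in T\times\M_{q}(S_{n+1})_{\leq C_{n}c}\) with \(dy=x(t)\)
  form a compactum surjecting onto~\(T\).
  This surjection splits, so \(x\) is a boundary.
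\end{proof}

\subsection{Recollection: stalks}\label{ss:stalk}

For an ultrafilter~\(\mu\) on a set~\(I\),
the \emph{stalk} of a condensed object~\(X\)
is \(\varinjlim_{\mu(J)=1}X(\beta J)\).
Stalks preserve colimits and finite limits,
and they jointly detect equivalences of condensed animas and of condensed spectra;
see~\cite[Section~2.2]{Aoki}.

\begin{example}\label{stalk}
  The stalk~\(\OO\) of~\(\CC\) is the ring of germs at~\(\mu\)
  of continuous functions on~\(\beta I\).
  It is a local \(\CC\)-algebra with residue field~\(\CC\),
  and each of its units is a square.
  The stalks of \(K(\CC)\), \(\GL_{r}(\CC)\), and \(\PP^{1}(\CC)\)
  are \(K(\OO)\), \(\GL_{r}(\OO)\), and \(\PP^{1}(\OO)\).
\end{example}

\section{Liquidified \texorpdfstring{\(K\)}{K}-theory as homology}\label{s:formula}

The passage from \(K\)-theory to free objects is made in~\cite[Section~4.1]{Aoki}
by a Breen--Deligne resolution of the group completion.
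Since our completion is rational,
we can replace that resolution by a retraction off a single free object.
We construct it in Section~\ref{ss:split}
and deduce Theorem~\ref{formula} in Section~\ref{ss:formula}.

\subsection{Splitting a free object}\label{ss:split}

Let \(E\) be a \(1\)-connective condensed spectrum.
We write \(\psi\) for the endomorphism of \(\QQ[\Omega^{\infty}E]\)
induced by multiplication by~\(2\) on~\(E\),
and \(\varepsilon\colon\QQ[\Omega^{\infty}E]\to E\otimes\QQ\) for the counit.
Naturality gives \(\varepsilon\psi\simeq2\varepsilon\).

\begin{lemma}\label{split}
  The counit and the map to the telescope form an equivalence
  \begin{equation*}
    \QQ[\Omega^{\infty}E]
    \to
    (E\otimes\QQ)\oplus\QQ[\Omega^{\infty}E][(\psi-2)^{-1}].
  \end{equation*}
\end{lemma}

\begin{proof}
  By passing to stalks, we may assume that \(E\) is an ordinary spectrum.
  By Milnor--Moore~\cite[Appendix]{MM},
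  the Hurewicz map extends to an isomorphism of graded algebras
  \(\Sym(\pi_{*}E\otimes\QQ)\simeq H_{*}(\Omega^{\infty}E;\QQ)\).
  The algebra map~\(\psi\) doubles the generators,
  so it acts by~\(2^{j}\) on~\(\Sym^{j}\).
  The counit is the identity on~\(\Sym^{1}\).
  It vanishes on the other summands because \(\varepsilon\psi=2\varepsilon\).
  Inverting \(\psi-2\) kills~\(\Sym^{1}\) and leaves the other summands unchanged.
\end{proof}

\subsection{The formula}\label{ss:formula}

\begin{proof}[Proof of Theorem~\ref{formula}]
  Put \(E=\tau_{\geq1}K(A)\).
  The condensed group \(K_{0}(A)\) is discrete by~\cite[Section~7.1]{Aoki},
  so it liquidifies to \(K_{0}(A)\otimes\RR\) in degree zero.
  Since \(E^{\liq}\) is \(1\)-connective,
  this computes~\(\pi_{0}\)
  and shows that \(\pi_{m}K(A)^{\liq}\simeq\pi_{m}E^{\liq}\) for \(m\geq1\).

  The map \(\varinjlim_{r}B{\GL_{r}(A)}\to\Omega^{\infty}E\)
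  is the plus construction on each extremally disconnected set,
  hence a homology equivalence.
  By the bar construction and Proposition~\ref{free},
  \begin{equation*}
    \QQ[\Omega^{\infty}E]^{\liq}\simeq\varinjlim_{r}\M(\GL_{r}(A)^{\bullet}).
  \end{equation*}
  Write \(H\) for the \(m\)th homology of this complex.
  The functor \(P\mapsto P\oplus P\) on projective modules is natural in the ring.
  It induces multiplication by~\(2\) on \(K\)-theory
  and \(\delta\) on the automorphism groups of free modules.
  Hence \(\psi\) acts on~\(H\) by~\(\delta_{*}\).

  Liquidification preserves telescopes, so Lemma~\ref{split} gives
  \begin{equation*}
    H\simeq\pi_{m}E^{\liq}\oplus H[(\delta_{*}-2)^{-1}].
  \end{equation*}
  The operator \(\delta_{*}-2\) is zero on the first summand
  and invertible on the second.
  Therefore, \(\varepsilon\) maps its kernel isomorphically onto \(\pi_{m}E^{\liq}\).
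  Finally, the Hurewicz image of \(x\in K_{m}(A)\) lies in this kernel,
  and \(\varepsilon\) sends it to the image of~\(x\).
\end{proof}

\begin{remark}\label{dual}
  The same splitting explains the candidate \eqref{e:guess}.
  By~\cite[Lecture~III]{Condensed},
  \(\Ext^{*}(\ZZ[B{\GL_{r}(\CC)}],\RR)\) is the continuous cohomology of \(\GL_{r}(\CC)\).
  By van Est's theorem, this is the exterior algebra
  on the Borel classes \(b_{1},b_{3},\dotsc,b_{2r-1}\),
  and \(\delta^{*}\) doubles each of them.
  Taking the eigenspace for~\(2\) and adding the rank,
  we see that \(\Ext^{m}(K(\CC)^{\liq},\RR)\) is \(\RR\)
  when \(m\) is zero or positive and odd, and vanishes otherwise.
  We do not use this below.
\end{remark}

\section{Comparison with the pre-Bloch group}\label{s:bloch}

This section is devoted to Theorem~\ref{low}.
We treat the torus in Section~\ref{ss:torus}
and \(\SL_{2}\) in Section~\ref{ss:conf},
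and we pass to \(K\)-theory in Section~\ref{ss:stab}.
The size of~\(\Bl_{p}\) is studied in Section~\ref{ss:wild}.

\subsection{The torus}\label{ss:torus}

\begin{lemma}\label{torus}
  The map \(\log\lvert-\rvert\) induces \((\CC^{\times})^{\liq}\simeq\RR\).
  For \(j\geq2\),
  the exterior power \(\Lambda^{j}(\CC^{\times}\otimes\QQ)\) liquidifies to zero.
  The homotopy groups of \(\ZZ[B\CC^{\times}]^{\liq}\)
  are \(\RR\) in degrees \(0\) and~\(1\) and zero otherwise.
\end{lemma}

\begin{proof}
  We have \(\CC^{\times}\simeq\RR\times\RR/\ZZ\),
  and \(\ZZ\to\RR\) liquidifies to an equivalence.
  This proves the first claim.
  The exterior power is the antisymmetric summand
  of \((\CC^{\times}\otimes\QQ)^{\otimes j}\).
  Its liquidification is thus the antisymmetric summand
  of the \(j\)th tensor power of the unit, which is zero for \(j\geq2\).
  On stalks, we see that
  \(\pi_{j}\QQ[B\CC^{\times}]\simeq\Lambda^{j}(\CC^{\times}\otimes\QQ)\).
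  The last claim follows from the Postnikov filtration,
  since liquidification preserves connectivity.
\end{proof}

\subsection{Configurations on the projective line}\label{ss:conf}

\begin{proposition}\label{sl2}
  The homotopy groups of \(\ZZ[B{\SL_{2}(\CC)}]^{\liq}\)
  in degrees \(1\), \(2\), and~\(3\) are \(0\), \(0\), and~\(\Bl_{p}\).
\end{proposition}

\begin{proof}
  The map from \(\SL_{2}(\CC)\) to \(G=\PGL_{2}(\CC)\)
  is a surjection of condensed groups with finite kernel.
  It induces an isomorphism on the rational homology of the stalks,
  so we may work with~\(G\).

  Let \(X_{n}\) be the space of \((n+1)\)-tuples of distinct points of \(\PP^{1}(\CC)\).
  Its stalk consists of the tuples in \(\PP^{1}(\OO)\) with distinct reductions.
  Any finite chain of such tuples can be coned off
  from a point of \(\PP^{1}(\CC)\) avoiding all the reductions involved.
  Hence \(\ZZ[X_{\bullet}]\) resolves~\(\ZZ\).
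  Taking homotopy orbits and liquidifying, we get a spectral sequence
  \begin{equation*}
    E^{1}_{n,j}=\pi_{j}\ZZ[X_{n}/G]^{\liq}
    \Longrightarrow
    \pi_{n+j}\ZZ[BG]^{\liq}.
  \end{equation*}

  The quotient \(X_{1}/G\) is the classifying object of~\(\CC^{\times}\),
  and \(X_{0}/G\) is that of \(\CC^{\times}\ltimes\CC\).
  The inclusion \(\OO^{\times}\subset\OO^{\times}\ltimes\OO\)
  is a rational homology equivalence.
  Indeed, the element \(2\in\OO^{\times}\)
  acts on \(H_{j}(\OO;\QQ)=\Lambda^{j}_{\QQ}\OO\) by~\(2^{j}\),
  so \(H_{*}(\OO^{\times};H_{j}(\OO;\QQ))\) vanishes for \(j>0\).
  Hence by Lemma~\ref{torus},
  the columns \(n=0\) and \(n=1\) consist of~\(\RR\) in rows \(0\) and~\(1\).
  For \(n\geq2\), normalizing the first three points to \((\infty,0,1)\)
  shows that \(X_{n}\) is the product of~\(G\) and a Hausdorff space.
  By Proposition~\ref{free}, these columns are concentrated in row~\(0\).

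  The two face maps \(X_{1}/G\to X_{0}/G\) differ by the inversion of~\(\CC^{\times}\).
  So the differential in row~\(1\) is \(\pm2\colon\RR\to\RR\),
  and only row~\(0\) survives to~\(E^{2}\).
  That row is
  \begin{equation*}
    \RR\xleftarrow{\ 0\ }\RR\xleftarrow{\ 1\ }\RR
    \xleftarrow{\ 0\ }\M(U_{4})\longleftarrow\M(U_{5})\longleftarrow\dotsb.
  \end{equation*}
  Computing the faces of \((\infty,0,1,x,y)\)
  identifies the map from \(\M(U_{5})\) with \eqref{e:five}.
\end{proof}

\subsection{Stabilization}\label{ss:stab}

We need the following algebraic input.
The statement in degree~\(2\) follows from the stability theorem of~\cite{NS},
and the one in degree~\(3\) is proven in~\cite{Mirzaii}.

\begin{theorem}[Nesterenko--Suslin, Mirzaii]\label{nsm}
  Let \(R\) be a commutative local ring with infinite residue field
  in which every unit is a square.
  Then \(\SL_{2}(R)\) is perfect.
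  The maps
  \(H_{j}(\SL_{2}(R);\QQ)\to H_{j}(\SL(R);\QQ)\simeq K_{j}(R)\otimes\QQ\)
  for \(j=2\) and~\(3\) induce isomorphisms
  \begin{align*}
    H_{2}(\SL_{2}(R);\QQ)&\simeq K_{2}(R)\otimes\QQ,&
    H_{3}(\SL_{2}(R);\QQ)&\simeq\coker(K_{3}^{\mathrm{M}}(R)\to K_{3}(R))\otimes\QQ.
  \end{align*}
\end{theorem}

\begin{proposition}\label{lowdeg}
  The homotopy groups of \(K(\CC)^{\liq}\) in degrees \(0\), \(1\), \(2\), and~\(3\)
  are \(\RR\), \(\RR\), \(0\), and~\(\Bl_{p}\).
  These identifications are compatible with changing~\(p\).
\end{proposition}

\begin{proof}
  The condensed groups \(K_{0}(\CC)=\ZZ\) and \(K_{1}(\CC)=\CC^{\times}\)
  both liquidify to~\(\RR\) in degree zero.
  This settles degrees \(0\) and~\(1\),
  and it shows that in degrees \(\geq2\)
  we may replace \(K(\CC)\) with \(E=\tau_{\geq2}K(\CC)\otimes\QQ\).

  Let \(N\subset\pi_{3}E\) be the image of the product map
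  from \(\Lambda^{3}(\CC^{\times}\otimes\QQ)\).
  Since \(\pi_{0}((-)^{\liq})\) is right exact,
  Lemma~\ref{torus} gives \(\pi_{0}(N^{\liq})=0\).
  Let \(W\) be the cofiber of \(\Sigma^{3}N\to\tau_{\leq3}E\).
  The fiber of \(E\to W\) is \(3\)-connective with \(\pi_{3}=N\),
  so its liquidification is \(4\)-connective.

  Let \(Y\) be the reduced part of \(\QQ[B{\SL_{2}(\CC)}]\).
  We apply Theorem~\ref{nsm} to the rings~\(\OO\) of Example~\ref{stalk}.
  It shows that \(Y\) is \(2\)-connective,
  so the canonical map \(Y\to K(\CC)\otimes\QQ\) lifts to~\(E\).
  It also shows that the composite \(Y\to W\)
  is an isomorphism on \(\pi_{2}\) and~\(\pi_{3}\).
  As \(\pi_{4}W=0\), the fiber of \(Y\to W\) is \(4\)-connective.

  Therefore, both maps in \(E^{\liq}\to W^{\liq}\leftarrow Y^{\liq}\)
  are isomorphisms on~\(\pi_{m}\) for \(m\leq3\),
  and we conclude by Proposition~\ref{sl2}.
  The compatibility holds because
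  every map used here and there was obtained by liquidifying a map independent of~\(p\).
\end{proof}

\subsection{Twisted dilogarithms}\label{ss:wild}

The Bloch--Wigner function \(D\colon U_{4}\to\RR\)
is continuous and bounded, and it kills \eqref{e:five};
see~\cite{Bloch}.
It satisfies \(D(i)=-D(-i)>1/2\).
For any field automorphism~\(\sigma\) of~\(\CC\),
we consider the absolutely convergent sum
\begin{equation*}
  D_{\sigma}\Bigl(\sum_{i}a_{i}[z_{i}]\Bigr)=\sum_{i}a_{i}D(\sigma z_{i}).
\end{equation*}
Since \eqref{e:five} is defined over~\(\QQ\),
this vanishes on the image of \(\ell^{<p}_{c}(U_{5})\).
By Proposition~\ref{free}, it is a linear functional on \(\Bl_{p}(*)\).

\begin{lemma}\label{move}
  Let \(F\subset\CC\) be a countable subfield
  and \((z_{i})_{i}\) a countable family of complex numbers
  algebraically independent over~\(F\).
  Then there are automorphisms \(\sigma_{+}\) and~\(\sigma_{-}\) of~\(\CC\)
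  that fix~\(F\) pointwise
  and satisfy \(\pm D(\sigma_{\pm}z_{i})>1/2\) for all~\(i\).
\end{lemma}

\begin{proof}
  The open set \(\{\pm D>1/2\}\) is nonempty, hence uncountable.
  So we can inductively choose elements~\(u_{i}\) in it
  that are algebraically independent over~\(F\).
  The \(F\)-isomorphism \(F(z_{i})_{i}\to F(u_{i})_{i}\) extends to~\(\CC\),
  which has transcendence degree \(2^{\aleph_{0}}\) over both fields.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{low}]
  The homotopy groups were computed in Proposition~\ref{lowdeg}.

  We next determine the dimension.
  The set \(\ell^{<p}_{c}(U_{4})\) has cardinality~\(2^{\aleph_{0}}\).
  Conversely, suppose that \(\sum_{i=1}^{n}a_{i}[z_{i}]\) vanishes in \(\Bl_{p}(*)\),
  where the~\(z_{i}\) are algebraically independent over~\(\QQ\).
  Apply Lemma~\ref{move} to \(z_{1}\) over \(\QQ(z_{2},\dotsc,z_{n})\).
  Evaluating \(D_{\sigma_{+}}-D_{\sigma_{-}}\) gives \(a_{1}=0\).
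  Hence a transcendence basis of~\(\CC\) gives linearly independent classes.

  It remains to compare \(p\) and~\(p'\).
  Choose \(p<s<p'\),
  and choose algebraically independent numbers \(z_{1},z_{2},\dotsc\)
  in a compact subset of~\(U_{4}\).
  Then
  \begin{equation*}
    x=\sum_{i\geq1}i^{-1/s}[z_{i}]
  \end{equation*}
  belongs to \(\ell^{<p'}_{c}(U_{4})\).
  Suppose that it has the same class in \(\Bl_{p'}(*)\) as
  \(y=\sum_{j\geq1}b_{j}[w_{j}]\),
  where \(\sum_{j}\lvert b_{j}\rvert^{q}<\infty\) for some \(q<p\).
  After reordering, \(\lvert b_{j}\rvert\) is nonincreasing,
  so \(\lvert b_{j}\rvert=O(j^{-1/q})\).
  Since \(q<s<1\), we can fix \(0<\theta<1\) with \(\theta(1/q-1)>1/s-1\).

  For \(n\geq1\), put \(l=\lfloor n^{\theta}\rfloor\)
  and \(F=\QQ(z_{1},\dotsc,z_{n},w_{1},\dotsc,w_{l})\).
  Choose a maximal subset \(I\subset\{i\mid i>n\}\)
  such that \((z_{i})_{i\in I}\) is algebraically independent over~\(F\),
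  and let \(J\) be its complement in \(\{i\mid i>n\}\).
  The elements \((z_{j})_{j\in J}\) are algebraically independent over
  the field \(F'\) generated by the other~\(z_{i}\),
  but algebraic over \(F'(w_{1},\dotsc,w_{l})\).
  Hence \(J\) has at most~\(l\) elements.

  Apply Lemma~\ref{move} to \((z_{i})_{i\in I}\) over~\(F\),
  and put \(B=\sup\lvert D\rvert\).
  The terms indexed by \(i\leq n\) and \(j\leq l\) cancel
  in \(D_{\sigma_{+}}-D_{\sigma_{-}}\), so
  \begin{align*}
    (D_{\sigma_{+}}-D_{\sigma_{-}})(x)
    &\geq\sum_{i>n}i^{-1/s}-(1+2B)\,l\,n^{-1/s},\\
    (D_{\sigma_{+}}-D_{\sigma_{-}})(y)
    &\leq2B\sum_{j>l}\lvert b_{j}\rvert.
  \end{align*}
  The left-hand sides are equal.
  Thus
  \begin{equation*}
    \sum_{i>n}i^{-1/s}=O(n^{\theta-1/s})+O(n^{-\theta(1/q-1)})=o(n^{1-1/s})
  \end{equation*}
  as \(n\to\infty\).
  This is absurd, since the sum has order exactly \(n^{1-1/s}\).
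\end{proof}

\section{Comparison with the \texorpdfstring{\(K\)}{K}-theory of number fields}\label{s:borel}

To prove Theorem~\ref{high},
we replace the dilogarithm with the Borel cocycle recalled in Section~\ref{ss:reg}.
We bound it in Section~\ref{ss:bound}
and finish the argument in Section~\ref{ss:inj}.
Throughout this section, \(m\geq3\) is odd unless stated otherwise.

\subsection{Recollection: the Borel regulator}\label{ss:reg}

For \(g_{0},\dotsc,g_{m}\in\GL_{r}(\CC)\), put
\begin{equation}\label{e:cocycle}
  c(g_{0},\dotsc,g_{m})=\int_{\Delta^{m}}\tr\bigl((H^{-1}dH)^{m}\bigr),
  \qquad
  H=\sum_{i=0}^{m}t_{i}\,g_{i}g_{i}^{*}.
\end{equation}
This is a \(\CC\)-valued homogeneous cocycle, compatible with increasing~\(r\).
Hamida~\cite{Hamida} showed that it represents a nonzero multiple of the Borel class;
see also~\cite[Section~5.1]{CMSS}.
With this representative, the results of~\cite{Borel74,Borel77} read as follows:

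\begin{theorem}[Borel]\label{borel}
  Let \(k_{0}\) be a number field.
  Its \(K\)-groups in positive even degrees are torsion.
  The rank of \(K_{m}(k_{0})\) is at least the number of complex places of~\(k_{0}\).
  For nonzero \(x\in K_{m}(k_{0})\otimes\RR\),
  there is an embedding \(\sigma\colon k_{0}\to\CC\)
  such that \(\sigma^{*}c\) does not vanish on the Hurewicz image of~\(x\).
\end{theorem}

\subsection{An estimate}\label{ss:bound}

For \(m=3\), bounded representatives of the Borel class are known;
see~\cite{Bloch,BBI}.
Our application needs all odd degrees, so we estimate \eqref{e:cocycle} directly.
The last step resembles the count of real zeros of random fewnomials in~\cite{BET}.

\begin{proposition}\label{bounded}
  For fixed \(m\) and~\(r\), the cocycle \eqref{e:cocycle} is bounded.
\end{proposition}

Put \(H_{i}=g_{i}g_{i}^{*}\) and \(\vartheta=H^{-1}dH\).
Multiplying \(H\) by a positive function
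adds a scalar \(1\)-form~\(\alpha\) to~\(\vartheta\).
We have \((\vartheta+\alpha)^{2}=\vartheta^{2}\) and \(\tr(\vartheta^{m-1})=0\),
so \(\tr(\vartheta^{m})\) is unchanged.
Hence we may parametrize the open simplex by \(u\in\RR^{m}\) and take
\begin{equation*}
  H(u)=\sum_{i=0}^{m}e^{u_{i}}H_{i},\qquad u_{0}=0.
\end{equation*}
Write \(\tr(\vartheta^{m})=w(u)\,du_{1}\dotsm du_{m}\).
Let \(Q(u)\) be the Hessian of \(\log\det H(u)\),
and put \(\eta=(m-1)/2m\).

\begin{lemma}\label{pointwise}
  The form \(Q(u)\) is positive semidefinite,
  and \(\lvert w(u)\rvert\leq m!\,r\,(\det Q(u))^{\eta}\).
\end{lemma}

\begin{proof}
  Fix~\(u\).
  The matrices \(P_{i}=e^{u_{i}}H^{-1/2}H_{i}H^{-1/2}\) are positive and sum to~\(1\).
  For \(a\in\RR^{m}\), put \(a_{0}=0\) and \(P(a)=\sum_{i}a_{i}P_{i}\).
  Conjugation by \(H^{1/2}\) carries \(\vartheta(a)\) to \(P(a)\).
  Differentiating twice gives
  \begin{equation*}
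    Q(a,a)=\tr\Bigl(\sum_{i}a_{i}^{2}P_{i}\Bigr)-\tr\bigl(P(a)^{2}\bigr).
  \end{equation*}
  Consider the isometry \(V\colon\CC^{r}\to(\CC^{r})^{m+1}\)
  with components \(P_{i}^{1/2}\).
  Let \(Z(a)\) be the operator on the target that is \(a_{i}\) on the \(i\)th summand,
  and put \(R(a)=(1-VV^{*})Z(a)V\).
  Then \(P(a)=V^{*}Z(a)V\) and
  \begin{equation*}
    R(a)^{*}R(b)=V^{*}Z(a)Z(b)V-P(a)P(b).
  \end{equation*}
  Hence \(Q(a,a)=\tr(R(a)^{*}R(a))\geq0\).
  Since \(Z(a)\) and \(Z(b)\) commute,
  we also get \([P(a),P(b)]=R(b)^{*}R(a)-R(a)^{*}R(b)\).
  In the operator norm, therefore,
  \begin{equation}\label{e:comm}
    \lVert P(a)\rVert\leq\lvert a\rvert,
    \qquad
    \lVert[P(a),P(b)]\rVert\leq2\sqrt{Q(a,a)Q(b,b)}.
  \end{equation}

  Choose an orthonormal eigenbasis \(a^{1},\dotsc,a^{m}\) of~\(Q\)
  with eigenvalues \(\lambda_{1}\leq\dotsb\leq\lambda_{m}\),
  and put \(T_{j}=P(a^{j})\).
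  Up to sign, \(w(u)\) is the trace of the alternating sum
  of the products of \(T_{1},\dotsc,T_{m}\).
  Cyclic permutations are even because \(m\) is odd,
  so we can move \(T_{m}\) to the front:
  \begin{equation*}
    \pm w(u)
    =\frac{m}{2^{(m-1)/2}}\sum_{\tau\in\mathfrak{S}_{m-1}}\sgn(\tau)
    \tr\bigl(T_{m}[T_{\tau(1)},T_{\tau(2)}]\dotsm[T_{\tau(m-2)},T_{\tau(m-1)}]\bigr).
  \end{equation*}
  By \eqref{e:comm},
  \(\lvert w(u)\rvert\leq m!\,r\,(\lambda_{1}\dotsm\lambda_{m-1})^{1/2}\).
  As \(\lambda_{m}\) is the largest eigenvalue,
  \(\lambda_{1}\dotsm\lambda_{m-1}\leq(\det Q)^{(m-1)/m}\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bounded}]
  By Lemma~\ref{pointwise},
  it is enough to bound \(\int_{\RR^{m}}(\det Q)^{\eta}\,du\)
  independently of the~\(H_{i}\).
  Writing each~\(H_{i}\) as a sum of positive matrices of rank one
  and using the Cauchy--Binet formula, we get
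  \begin{equation*}
    \det H(u)=\sum_{\alpha\in\Lambda}\gamma_{\alpha}e^{\alpha\cdot u},
    \qquad\gamma_{\alpha}\geq0,
  \end{equation*}
  where \(\Lambda=\{\alpha\in\NN^{m}\mid\sum_{i}\alpha_{i}\leq r\}\).
  Thus \(Q(u)\) is the covariance matrix of the probability distribution
  \(\rho_{\alpha}=\gamma_{\alpha}e^{\alpha\cdot u}/\det H(u)\) on~\(\Lambda\).
  Its determinant equals that of
  \(\sum_{\alpha}\rho_{\alpha}(1,\alpha)^{\mathsf{T}}(1,\alpha)\).
  The Cauchy--Binet formula then gives
  \begin{equation*}
    \det Q(u)=\sum_{\{\alpha^{0},\dotsc,\alpha^{m}\}\subset\Lambda}
    \det(\alpha^{1}-\alpha^{0},\dotsc,\alpha^{m}-\alpha^{0})^{2}
    \prod_{j=0}^{m}\rho_{\alpha^{j}}.
  \end{equation*}
  The set~\(\Lambda\) depends only on \(m\) and~\(r\), and \(0<\eta<1\).
  So it suffices to bound \(\int\prod_{j}\rho_{\alpha^{j}}^{\eta}\,du\)
  when the~\(\alpha^{j}\) are affinely independent
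  and all \(\gamma_{\alpha^{j}}\) are positive.

  Put \(v_{j}=\log(\gamma_{\alpha^{j}}/\gamma_{\alpha^{0}})+(\alpha^{j}-\alpha^{0})\cdot u\).
  Then \(v_{0}=0\),
  and \(u\mapsto(v_{1},\dotsc,v_{m})\) is an affine change of variables
  whose Jacobian is a nonzero integer.
  Moreover, \(\rho_{\alpha^{j}}\) is at most \(s_{j}=e^{v_{j}}/\sum_{i=0}^{m}e^{v_{i}}\).
  Hence
  \begin{equation*}
    \int_{\RR^{m}}\prod_{j=0}^{m}\rho_{\alpha^{j}}^{\eta}\,du
    \leq\int_{\RR^{m}}\prod_{j=0}^{m}s_{j}^{\eta}\,dv
    =\int_{\Delta^{m}}\prod_{j=0}^{m}s_{j}^{\eta-1}\,ds_{1}\dotsm ds_{m}
    =\frac{\Gamma(\eta)^{m+1}}{\Gamma((m+1)\eta)}.\qedhere
  \end{equation*}
\end{proof}

\subsection{Injectivity}\label{ss:inj}

\begin{proof}[Proof of Theorem~\ref{high}]
  In even degrees, the source vanishes by Theorem~\ref{borel},
  so we assume that \(m\geq3\) is odd.
  A nonzero element of \(K_{m}(k)\otimes\RR\)
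  comes from a nonzero \(x\in K_{m}(k_{0})\otimes\RR\)
  for some number field \(k_{0}\subset F\).
  Represent the Hurewicz image of~\(x\)
  by a finite real cycle~\(z\) in the bar complex of \(\GL_{r}(k_{0})\).
  By Theorem~\ref{borel},
  \(\langle\sigma^{*}c,z\rangle\neq0\) for some embedding \(\sigma\colon k_{0}\to\CC\).

  Suppose that \(x\) maps to zero in \(\pi_{m}K(F)^{\liq}(*)\).
  Evaluation at~\(*\) is exact and preserves colimits.
  Hence by Theorem~\ref{formula} and Proposition~\ref{free},
  after increasing~\(r\) we have \(z=dy\)
  for some \(y\in\ell^{<p}_{c}(\GL_{r}(F)^{m+1})\).
  The chain~\(y\) has countable support,
  so its matrices have entries in a countable field \(k_{0}\subset F_{0}\subset F\).
  Extend~\(\sigma\) to an embedding \(F_{0}\to\CC\).
  By Proposition~\ref{bounded}, \(\sigma^{*}c\) is a bounded cocycle on \(\GL_{r}(F_{0})\).
  The coefficients of~\(y\) are absolutely summable,
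  so we can compute \(\langle\sigma^{*}c,dy\rangle\) term by term and get zero.
  This contradicts the choice of~\(\sigma\).

  For the last assertion, note that
  \(K_{m}(k_{0})\otimes\RR\to K_{m}(k)\otimes\RR\) is injective by the transfer.
  When \(F=\CC\), the number of complex places of~\(k_{0}\) is unbounded,
  so Theorem~\ref{borel} shows that \(K_{m}(k)\otimes\RR\) is infinite-dimensional.
\end{proof}

\begin{example}
  The last paragraph also applies to \(F=\RR\) and to \(F=\QQ_{\ell}\).
  These contain \(\QQ(2^{1/d})\) and \(\QQ((1+\ell)^{1/d})\), respectively,
  for all large primes~\(d\),
  and those fields have \((d-1)/2\) complex places.
  So \(K(\RR)^{\liq}\) and \(K(\QQ_{\ell})^{\liq}\)
  are also infinite-dimensional in every odd degree \(\geq3\).
\end{example}

\section{Question: presentations in higher degrees}\label{s:q}

Theorem~\ref{low} describes \(\pi_{3}\)
by the functional equation of the dilogarithm.
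We do not know whether the pattern in degrees \(2\) and~\(3\) continues:

\begin{question}
  Let \(n\geq3\).
  Does \(\pi_{2n-2}K(\CC)^{\liq}\) vanish?
  Is \(\pi_{2n-1}K(\CC)^{\liq}\) a quotient of \(\M(U_{4})\)
  on which the Borel regulator is the single-valued \(n\)-logarithm?
\end{question}

By Theorem~\ref{high},
any such quotient must still contain \(K_{2n-1}(\overline{\QQ})\otimes\RR\).

\begin{thebibliography}{99}

\bibitem{Aoki}
K.~Aoki,
\emph{(Semi)topological \(K\)-theory via solidification},
arXiv:2409.01462.

\bibitem{Bloch}
S.~Bloch,
\emph{Higher regulators, algebraic \(K\)-theory, and zeta functions of elliptic curves},
CRM Monograph Series~11, Amer. Math. Soc., 2000.

\bibitem{Borel74}
A.~Borel,
\emph{Stable real cohomology of arithmetic groups},
Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974), 235--272.

\bibitem{Borel77}
A.~Borel,
\emph{Cohomologie de \(\SL_{n}\) et valeurs de fonctions z\^eta aux points entiers},
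Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977), 613--636.

\bibitem{BBI}
M.~Bucher, M.~Burger, and A.~Iozzi,
\emph{The bounded Borel class and \(3\)-manifold groups},
Duke Math. J. 167 (2018), 3129--3169.

\bibitem{BET}
P.~B\"urgisser, A.~A. Erg\"ur, and J.~Tonelli-Cueto,
\emph{On the number of real zeros of random fewnomials},
SIAM J. Appl. Algebra Geom. 3 (2019), 721--732.

\bibitem{CMSS}
Z.~Choo, W.~Mannan, R.~J. S\'anchez-Garc\'ia, and V.~P. Snaith,
\emph{Computing Borel's regulator},
arXiv:0908.3765.

\bibitem{CT}
G.~Corti\~nas and A.~Thom,
\emph{Algebraic geometry of topological spaces~I},
Acta Math. 209 (2012), 83--131.

\bibitem{DS}
J.~L. Dupont and C.-H. Sah,
\emph{Scissors congruences,~II},
J. Pure Appl. Algebra 25 (1982), 159--195.

\bibitem{Gromov}
M.~Gromov,
\emph{Volume and bounded cohomology},
Publ. Math. Inst. Hautes \'Etudes Sci. 56 (1982), 5--99.

\bibitem{Hamida}
N.~Hamida,
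\emph{Description explicite du r\'egulateur de Borel},
C. R. Acad. Sci. Paris S\'er.~I Math. 330 (2000), 169--172.

\bibitem{MM}
J.~W. Milnor and J.~C. Moore,
\emph{On the structure of Hopf algebras},
Ann. of Math. (2) 81 (1965), 211--264.

\bibitem{Mirzaii}
B.~Mirzaii,
\emph{Third homology of general linear groups over rings with many units},
J. Algebra 350 (2012), 374--385.

\bibitem{NS}
Yu.~P. Nesterenko and A.~A. Suslin,
\emph{Homology of the general linear group over a local ring, and Milnor's \(K\)-theory},
Izv. Akad. Nauk SSSR Ser. Mat. 53 (1989), 121--146.

\bibitem{Analytic}
P.~Scholze,
\emph{Lectures on analytic geometry} (all results joint with D.~Clausen),
arXiv:2605.03655.

\bibitem{Condensed}
P.~Scholze,
\emph{Lectures on condensed mathematics} (all results joint with D.~Clausen),
arXiv:2605.03658.

\end{thebibliography}

\end{document}
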